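\documentclass[leqno,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}
\newtheorem{lemma}{\indent\sc Lemma}
\newtheorem{proposition}{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{fact}{\indent\sc Fact}
\newtheorem{remark}{\indent\sc Remark}
\newtheorem{example}{\indent\sc Example}
\newtheorem{notation}{\indent\sc Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\by}{\boldsymbol{y}}

\title{Linear Forms in Polylogarithms via Linear Recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

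\begin{document}
\maketitle

\begin{abstract}
Fix integers $r,m\ge1$ and a rational shift $x\in[0,1)$, and write $\Phi_s(x,z)=\sum_{k\ge1}z^k/(k+x)^s$ for the Lerch functions. David, Hirata-Kohno and Kawashima found an explicit condition under which $1$ and the values of $\Phi_1,\ldots,\Phi_r$ at $m$ distinct points of a number field $K$ are linearly independent over $K$, in a complex or $p$-adic completion. We give a short proof of their theorem and of its linear independence measure, with no loss in the constants. We apply one difference operator to the partial sums of the linear form. The study of a Wronskian is replaced by a count of the zeros of a linear recurrence sequence.
\end{abstract}
Mathematics Subject Classification (2020): 11J72 (primary); 11J82, 11J61, 11B37 (secondary).

\section{Introduction}

This note concerns linear relations, over a number field, between values at several points of the Lerch functions
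$$
\Phi_s(x,z)=\sum_{k=1}^{\infty}\frac{z^{k}}{(k+x)^s}\qquad(s\ge1,\ x\in\Q\cap[0,1))\enspace.
$$
The shift $x=0$ gives the polylogarithms $\Li_s(z)$.

Explicit Pad\'e approximation is the classical tool for this problem. E.~M.~Niki\v{s}in \cite{N} and M.~Hata \cite{Ha} used it for $\Li_1,\ldots,\Li_r$ at one rational point, and G.~Rhin and P.~Toffin \cite{RT} for the logarithm at several points. S.~David, N.~Hirata-Kohno and M.~Kawashima combined the two directions. Their criterion, announced in \cite{DHK1} and proved in \cite{DHK}, allows any number of functions and points, any number field and any place. They treated several shifts in \cite{DHK2}.

The hard part of \cite{DHK} is to show that a determinant of Pad\'e approximants, called a Wronskian of Hermite type, is not zero. It is factored as a polynomial in the points, and the remaining constant is reduced to multiple integrals. Later work avoids this computation by studying the kernels of the linear functionals attached to the functions: see \cite{DHK3} for hypergeometric functions and Kawashima \cite{Ka} for multiple polylogarithms. The simplest treatment known to us is that of \cite{Ka}. Given suitable differential operators of Rodrigues type, it derives the non-vanishing from the linear independence of the functions over the field of rational functions.

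Here we fix one linear form and work with its sequence of partial sums. From it we build $rm+1$ elements of the number field, show that one of them is not zero, and apply the product formula to that element. Both the approximation property (Lemma~\ref{shift}) and the non-vanishing (Proposition~\ref{nonzero}) come from the description of the solutions of a recurrence with constant coefficients. We need no determinant, differential operator, functional independence theorem or general linear independence criterion. Apart from the product formula, the only result quoted is the prime number theorem, which \cite{DHK} also uses.

The ingredients have the following origins. Our auxiliary numbers are linear combinations of the approximants of \cite{DHK}, written in another way (see Subsection~\ref{compproof}), and the estimates rest on the same elementary bounds. Cancelling part of the tail of a series by a weighted difference operator is the principle of Levin-type convergence acceleration, see E.~J.~Weniger \cite{We}. The closest precedent for the method is I.~Rochev's work \cite{Ro} on $q$-hypergeometric series. He applies products of difference operators to normalized partial sums, and proves non-vanishing by comparison with an exactly recurrent sequence. Our contribution is to adapt this scheme to the Lerch functions, where it ends in a first order difference equation for rational functions.

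\section{Notations and main results}

Let $K$ be a number field and $K_v$ its completion at a place $v$. If $v$ is archimedean, given by $\iota_v:K\hookrightarrow\C$, put $\delta_v=[K_v:\R]/[K:\Q]$ and $|y|_v=|\iota_vy|^{\delta_v}$. If $v$ lies above a prime $p$, put $\delta_v=0$ and normalize $|\cdot|_v$ by $|p|_v=p^{-[K_v:\Q_p]/[K:\Q]}$. Each $|\cdot|_v$ satisfies the triangle inequality, and
\begin{equation}\label{sum}
|y_1+\cdots+y_k|_v\le k^{\delta_v}\max_j|y_j|_v\enspace,\qquad\sum_v\delta_v=1\enspace.
\end{equation}
The product formula reads $\prod_v|y|_v=1$ for $y\in K^\times$. For a non-zero vector $\by=(y_j)$ over $K$ we write
$$
\|\by\|_v=\max_j|y_j|_v\enspace,\qquad\HH(\by)=\prod_v\|\by\|_v\ge1\enspace,\qquad\hh(\by)=\log\HH(\by)\enspace.
$$

Let $b\ge1$ be the denominator of $x\in\Q\cap[0,1)$, and put $\mu(x)=b\prod_{p\mid b}p^{1/(p-1)}$, the product being over primes. For an integer $k\ge1$ we have $k+x\ge1$, and $b(k+x)$ is a positive integer less than $2bk$. Hence, at every place,
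\begin{equation}\label{poly}
|k+x|_v^{-1}\le2bk\enspace.
\end{equation}
In particular $\Phi_s(x,z)$ converges for $z\in K_v$ with $|z|_v<1$.

Fix integers $r,m\ge1$, pairwise distinct $\alpha_1,\ldots,\alpha_m\in K^\times$, an element $\beta\in K^\times$ and a place $v_0$ of $K$, finite or infinite. Put $\ba=(\alpha_1,\ldots,\alpha_m)$ and
\begin{align*}
N&=rm\enspace,\qquad\kappa=\frac{(N+1)^{N+1}}{N^N}\enspace,\qquad c=N\log2+r\log\kappa+r\log\mu(x)+brN\enspace,\\
V&=\log|\beta|_{v_0}-N\hh(\ba,\beta)-(N+1)\log\|\ba\|_{v_0}+N\log\|(\ba,\beta)\|_{v_0}-c\enspace.
\end{align*}
Since $\log\kappa=\log(rm+1)+rm\log\frac{rm+1}{rm}$, this $V$ is exactly the number $V_{v_0}(\ba,\beta)$ of \cite{DHK}. We shall prove the main theorem of that paper and its quantitative form.

\begin{theorem}[David, Hirata-Kohno, Kawashima]\label{main}
Assume $V>0$. Then $\|\ba\|_{v_0}<|\beta|_{v_0}$, and the $rm+1$ elements
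$$
1\enspace,\qquad\Phi_s(x,\alpha_i/\beta)\quad(1\le i\le m,\ 1\le s\le r)
$$
of $K_{v_0}$ are linearly independent over $K$.
\end{theorem}

\begin{theorem}[David, Hirata-Kohno, Kawashima]\label{measure}
Let $0<\varepsilon<V$, and put $A=(N+1)\log(|\beta|_{v_0}/\|\ba\|_{v_0})$. There is an effectively computable $H_0$, depending only on $\varepsilon$ and the data fixed above, such that every non-zero $\bl=(\lambda_0,\lambda_{i,s})\in K^{N+1}$ with $\HH(\bl)\ge H_0$ satisfies
$$
\Bigl|\lambda_0+\sum_{i=1}^m\sum_{s=1}^r\lambda_{i,s}\Phi_s(x,\alpha_i/\beta)\Bigr|_{v_0}>\|\bl\|_{v_0}\,\HH(\bl)^{-A/(V-\varepsilon)}\enspace.
$$
\end{theorem}

Section~\ref{construction} defines the auxiliary numbers, and Section~\ref{nonvanishing} shows that they are not all zero. Both are purely algebraic. Section~\ref{estimates} contains the estimates, the proof of the two theorems and a comparison with earlier work. An example is given in Section~\ref{examples}.

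\section{Weighted differences of partial sums}\label{construction}

Put $z_i=\alpha_i/\beta$ and $\bz=(z_1,\ldots,z_m)$. The $z_i$ are distinct and non-zero. We recall a standard fact on recurrences, together with its proof.

\begin{fact}\label{rec}
Let $g\ge1$. To polynomials $f_1,\ldots,f_m\in K[X]$ of degree $<g$ attach the sequence $y_k=\sum_{i=1}^mf_i(k)z_i^k$ $(k\ge0)$.
\begin{itemize}
\item[(i)] This sequence satisfies the linear recurrence with characteristic polynomial $\prod_{i=1}^m(t-z_i)^g$.
\item[(ii)] Its values at any $mg$ consecutive indices can be prescribed freely in $K$, and they determine $f_1,\ldots,f_m$.
\end{itemize}
\end{fact}

\begin{proof}
Let $E$ be the shift $(y_k)\mapsto(y_{k+1})$. The operator $E-z_j$ sends $f(k)z_i^k$ to $\bigl(z_if(k+1)-z_jf(k)\bigr)z_i^k$. For $j\ne i$ it preserves the degree of $f$. For $j=i$ it kills constants and otherwise lowers the degree by exactly one. This gives (i).

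In (ii) we have a linear map between two spaces of dimension $mg$, so it suffices to prove injectivity. If $mg$ consecutive terms vanish, then all later terms vanish by (i). But if some $f_i\ne0$, the operator $(E-z_i)^{\deg f_i}\prod_{j\ne i}(E-z_j)^g$ turns $(y_k)$ into a non-zero multiple of $(z_i^k)$, which has no zero term.
\end{proof}

\begin{notation}
Let $\bl=(\lambda_0,\lambda_{i,s})\in K^{N+1}$ be non-zero. Put
$$
L_i(X)=\sum_{s=1}^r\frac{\lambda_{i,s}}{(X+x)^s}\enspace,\qquad u_k=\sum_{i=1}^mL_i(k)z_i^k\quad(k\ge1)\enspace,
$$
$$
\sigma_k=\lambda_0+u_1+\cdots+u_k\quad(k\ge0)\enspace.
$$
Thus the $\sigma_k$ are the partial sums of the linear form $\lambda_0+\sum_{i,s}\lambda_{i,s}\Phi_s(x,z_i)$. For an integer $n\ge1$, put $M=N(n+1)$ and
$$
\prod_{i=1}^m(t-z_i)^{rn}=\sum_{j=0}^{Nn}a_jt^j\enspace,\qquad w(X)=\binom{X+x+n}{n}^{r}=\frac{1}{n!^r}\prod_{\nu=1}^n(X+x+\nu)^r\enspace.
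$$
The auxiliary numbers are
\begin{equation}\label{defB}
B_l=\sum_{j=0}^{Nn}a_j\,w(l+j)\,\sigma_{l+j}\in K\qquad(0\le l\le N)\enspace.
\end{equation}
\end{notation}

They do not change when every partial sum is lengthened by $n$ terms.

\begin{lemma}\label{shift}
For $0\le l\le N$ we have $\displaystyle B_l=\sum_{j=0}^{Nn}a_j\,w(l+j)\,\sigma_{l+j+n}$.
\end{lemma}

\begin{proof}
Let $1\le\nu\le n$. Since $(X+x+\nu)^r$ divides $w$, each $z_i^{\nu}w(X)L_i(X+\nu)$ is a polynomial of degree $<rn$. So Fact~\ref{rec}\,(i), with $g=rn$, applies to the sequence $w(k)u_{k+\nu}$ and gives $\sum_ja_jw(l+j)u_{l+j+\nu}=0$. Add these $n$ equalities to \eqref{defB}.
\end{proof}

\section{Non-vanishing}\label{nonvanishing}

\begin{proposition}\label{nonzero}
For every $n\ge1$, at least one of $B_0,\ldots,B_N$ is non-zero.
\end{proposition}

\begin{proof}
Suppose that they all vanish. By Fact~\ref{rec}\,(ii) there are polynomials $f_i$ of degree $<rn$ such that
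$$
w(k)\sigma_k=\sum_{i=1}^mf_i(k)z_i^k
$$
for $0\le k<Nn$. Both sides satisfy the relations $\sum_ja_jy_{l+j}=0$ for $0\le l\le N$: the left side by assumption, the right side by Fact~\ref{rec}\,(i). As $a_{Nn}=1$, they agree up to $k=Nn+N=M$. Put $R_i=f_i/w$, a rational function that vanishes at infinity. Since $w(k)\ne0$ for $k\ge0$, we obtain
\begin{equation}\label{closed}
\sigma_k=\sum_{i=1}^mR_i(k)z_i^k\qquad(0\le k\le M)\enspace.
\end{equation}
The relations $\sigma_k-\sigma_{k-1}-u_k=0$ now become
$$
\sum_{i=1}^mG_i(k)z_i^k=0\quad(1\le k\le M)\enspace,\qquad G_i(X):=R_i(X)-z_i^{-1}R_i(X-1)-L_i(X)\enspace.
$$
The polynomial $Q(X)=(X+x)^rw(X)$ has degree $r(n+1)$ and is divisible by each of $w(X)$, $w(X-1)$ and $(X+x)^r$. Hence the $QG_i$ are polynomials of degree $<r(n+1)$. The sequence $\sum_i(QG_i)(k)z_i^k$ has $M=m\cdot r(n+1)$ consecutive zeros. By Fact~\ref{rec}\,(ii), with $g=r(n+1)$, every $G_i$ is therefore zero:
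\begin{equation}\label{diffeq}
R_i(X)=z_i^{-1}R_i(X-1)+L_i(X)\qquad(1\le i\le m)\enspace.
\end{equation}

If $R_i\ne0$, then $R_i$ has a pole, because it vanishes at infinity. Its poles lie among $-x-1,\ldots,-x-n$. Let $\xi$ be the smallest one. Then $R_i(X-1)$ is regular at $\xi$, and so is $L_i$, whose only possible pole is $-x$. This contradicts \eqref{diffeq}.

So all the $R_i$ are zero. Now \eqref{diffeq} gives $L_i=0$ for all $i$, and \eqref{closed} gives $\lambda_0=\sigma_0=0$. Thus $\bl=\boldsymbol0$, a contradiction.
\end{proof}

\begin{remark}
The count of zeros is the counterpart of the first lemma in \cite[Section~3]{Ro}. Looking at an extreme pole is the usual way to exclude rational solutions of a difference equation.
\end{remark}

\section{Estimates}\label{estimates}

From now on assume $V>0$, and put $\theta=\|\bz\|_{v_0}$. By definition,
$$
V=-(N+1)\log\theta+N\log\max(1,\theta)-N\hh(\ba,\beta)-c\enspace.
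$$
If $\theta\ge1$, this is at most $-c<0$. Hence $\theta<1$. The product formula gives $\hh(\ba,\beta)=\hh(1,\bz)$, so
\begin{equation}\label{AV}
\theta^{N+1}=e^{-A}\enspace,\qquad A-V=N\hh(1,\bz)+c\enspace.
\end{equation}
In $K_{v_0}$ the sequence $(\sigma_k)$ converges to
$$
\Lambda=\lambda_0+\sum_{i=1}^m\sum_{s=1}^r\lambda_{i,s}\Phi_s(x,z_i)\enspace.
$$

Let $d_k=\mathrm{lcm}(1,\ldots,k)$. We use the prime number theorem in the form $\log d_k=k+O(k/\log k)$, with an effective constant (see \cite{RS}). All terms $o(n)$ below are effective and independent of $\bl$.

For each place $v$ put
$$
W_v=\max_{0\le k\le M}|w(k)|_v\enspace,\qquad D_v=\max_{1\le k\le M}\max\bigl(1,|k+x|_v^{-r}\bigr)\enspace,\qquad C_v=2^{Nn\delta_v}W_vD_v\enspace.
$$
For a given $n$, these numbers equal $1$ at all but finitely many places.

\begin{lemma}\label{const}
We have $\displaystyle\prod_vC_v\le2^{Nn}\,\kappa^{r(n+1)}\,\mu(x)^{rn}\,d_{b(M+1)}^{\,r}=e^{cn+o(n)}$.
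\end{lemma}

\begin{proof}
Only rational numbers are involved, so the product does not depend on $K$ and we may take $K=\Q$. At the infinite place $D_\infty=1$. Since $0\le x<1$, the binomial theorem gives
$$
W_\infty^{1/r}\le\binom{M+n+1}{n}\le\frac{(N+1)^{M+n+1}}{N^{M+1}}\le\kappa^{n+1}\enspace.
$$
If $p\nmid b$, then $x\in\Z_p$. The polynomial $\binom{X}{n}$ maps $\Z$ to $\Z$, hence $\Z_p$ to $\Z_p$, so $W_p\le1$. If $p\mid b$, then
$$
W_p^{1/r}\le|b^nn!|_p^{-1}\le\bigl(|b|_p^{-1}p^{1/(p-1)}\bigr)^n\enspace.
$$
Thus $\prod_pW_p\le\mu(x)^{rn}$. Finally $d_{b(M+1)}/(k+x)\in\Z$ for $1\le k\le M$, so $\prod_pD_p\le d_{b(M+1)}^{\,r}=e^{brNn+o(n)}$.
\end{proof}

We bound $B_l$ by means of \eqref{defB} at a general place, and by means of Lemma~\ref{shift} at $v_0$.

\begin{lemma}\label{local}
Put $c_1=N(2b)^r\sum_{\nu\ge0}(\nu+1)^r\theta^\nu$. For $0\le l\le N$ we have
\begin{itemize}
\item[\rm(i)] $|B_l|_v\le M^{3\delta_v}\,C_v\,\|\bl\|_v\,\|(1,\bz)\|_v^{M}$ at every place $v$,
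\item[\rm(ii)] $|B_l|_{v_0}\le c_1(2M)^{r+1}\,C_{v_0}\bigl(|\Lambda|_{v_0}+\|\bl\|_{v_0}e^{-An}\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
The coefficient $a_j$ is a sum of at most $2^{Nn}$ products, each of $Nn-j$ factors taken among the $-z_i$. By \eqref{sum},
\begin{equation}\label{coef}
|a_jw(l+j)|_v\le2^{Nn\delta_v}W_v\|\bz\|_v^{Nn-j}\enspace.
\end{equation}

(i) For $k\le M$, the number $\sigma_k$ is the sum of $\lambda_0$ and the $Nk$ terms $\lambda_{i,s}z_i^\nu/(\nu+x)^s$ with $1\le\nu\le k$. Hence
$$
|\sigma_k|_v\le(NM+1)^{\delta_v}D_v\|\bl\|_v\|(1,\bz)\|_v^k\enspace.
$$
Insert this and \eqref{coef} in \eqref{defB}. The claim follows from \eqref{sum}, because $(Nn-j)+(l+j)\le M$ and $(Nn+1)(NM+1)\le M^3$.

(ii) By \eqref{poly} we have $|u_k|_{v_0}\le N(2bk)^r\|\bl\|_{v_0}\theta^k$. Since $k+\nu\le k(\nu+1)$ for $k\ge1$, it follows that
$$
|\sigma_k|_{v_0}=\Bigl|\Lambda-\sum_{\nu\ge1}u_{k+\nu}\Bigr|_{v_0}\le|\Lambda|_{v_0}+c_1k^r\|\bl\|_{v_0}\theta^k\qquad(k\ge1)\enspace.
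$$
Take $k=l+j+n\le2M$ and use \eqref{coef}. As $\theta<1$, each of the $Nn+1\le M$ terms in Lemma~\ref{shift} has absolute value at most
$$
C_{v_0}\bigl(|\Lambda|_{v_0}+c_1(2M)^r\|\bl\|_{v_0}\theta^{(N+1)n}\bigr)\enspace.
$$
We conclude by \eqref{AV} and $c_1\ge1$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{measure}}

Let $n\ge1$. By Proposition~\ref{nonzero} we may choose $l$ with $B_l\ne0$. Use Lemma~\ref{local}\,(ii) at $v_0$ and Lemma~\ref{local}\,(i) at the other places. Since $\|(1,\bz)\|_{v_0}=1$, the product formula gives
$$
1=\prod_v|B_l|_v\le c_1(2M)^{r+4}\Bigl(\prod_vC_v\Bigr)\HH(1,\bz)^M\,\HH(\bl)\left(\frac{|\Lambda|_{v_0}}{\|\bl\|_{v_0}}+e^{-An}\right)\enspace.
$$
By Lemma~\ref{const} and \eqref{AV}, the factor in front of $\HH(\bl)$ is at most $e^{(A-V)n+o(n)}$. Therefore
\begin{equation}\label{key}
1+e^{An}\,\frac{|\Lambda|_{v_0}}{\|\bl\|_{v_0}}\ \ge\ \frac{e^{Vn+o(n)}}{\HH(\bl)}\qquad(n\ge1)\enspace.
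\end{equation}
The right side tends to infinity with $n$, so $\Lambda\ne0$. This proves Theorem~\ref{main}.

For Theorem~\ref{measure}, choose an integer $n_0\ge1$ such that the numerator on the right of \eqref{key} is at least $2e^{(V-\varepsilon)(n+1)}$ for all $n\ge n_0$. This choice is effective and independent of $\bl$. Put $H_0=e^{(V-\varepsilon)n_0}$. If $\HH(\bl)\ge H_0$, take $n=\lfloor\hh(\bl)/(V-\varepsilon)\rfloor\ge n_0$. The right side of \eqref{key} then exceeds $2$, and so
$$
|\Lambda|_{v_0}>\|\bl\|_{v_0}e^{-An}\ge\|\bl\|_{v_0}\HH(\bl)^{-A/(V-\varepsilon)}\enspace.
$$
This proves Theorem~\ref{measure}.\qed

\subsection{Comparison with the measure of \cite{DHK}}

The lower bound stated in \cite[Section~5]{DHK} is $C\,\|\bl\|_{v_0}\HH(\bl)^{-(\mathbb A+U)/(V-\varepsilon)}$, with an explicit constant $C<1$. When the two quantities $\mathbb A$ and $U$ defined there are added, their local constants cancel and leave
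$$
\log|\beta|_{v_0}-(N+1)\log\|\ba\|_{v_0}+N\log\|(\ba,\beta)\|_{v_0}=A\enspace.
$$
For finite $v_0$, the definition of $\mathbb A$ also contains a multiple of $\lim_{k\to\infty}k^{-1}\log|d_k|_{v_0}$. This limit is zero, because $1/k\le|d_k|_{v_0}\le1$. So Theorem~\ref{measure} has the same hypothesis and the same exponent, with $1$ in place of $C$.

\subsection{Comparison with the earlier proofs}\label{compproof}

Let $P_l$ and $P_{l,i,s}$ be the Pad\'e approximants of \cite[Section~3]{DHK}. Expanding them in monomials shows that
$$
\beta^{Nn+l}B_l=\lambda_0P_l(\beta)+\sum_{i,s}\lambda_{i,s}P_{l,i,s}(\beta)\enspace.
$$
Proposition~\ref{nonzero}, taken for all $\bl\ne\boldsymbol0$, thus says that the Wronskian of Hermite type does not vanish at $\beta$. In the proof of the theorems it replaces the whole of \cite[Section~4]{DHK}. It does not give the explicit factorization obtained there, which the theorems do not require.

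The method of \cite{Ka} applies to a much wider class of functions. For the Lerch functions it would require checking the hypotheses on the Rodrigues operators, identifying the common kernel of the functionals with the image of an adjoint operator, reducing the Wronskian to a second determinant, and supplying the independence of the functions over $K(z)$. One would then still pass from a sequence of invertible matrices to a measure. In the present proof, Fact~\ref{rec} replaces the first three steps, the pole in \eqref{diffeq} replaces the fourth, and the measure is read off from \eqref{key}.

\section{An example of Theorem \ref{main}}\label{examples}

\begin{example}
Take $K=\Q$, $x=0$, $r=m=2$ and $\ba=(1,-1)$. Then
$$
c=4\log2+2\log(5^5/4^4)+8<15.78<\log10^7\enspace.
$$
Let $q\ge10^7$ be an integer. For $v_0=\infty$ and $\beta=q$ we have $V=\log q-c>0$, so the five real numbers $1$, $\Li_1(\pm1/q)$, $\Li_2(\pm1/q)$ are linearly independent over $\Q$. If $q$ is a power of a prime $p$, then $v_0=p$ and $\beta=1/q$ give the same $V$, and the same conclusion holds for $1$, $\Li_1(\pm q)$, $\Li_2(\pm q)$ in $\Q_p$. In both cases the exponent in Theorem~\ref{measure} is $5\log q/(\log q-c-\varepsilon)$.
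\end{example}

\end{document}
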